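\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\Obj}{\mathcal{O}}

\begin{document}

\title{Total-Payoff Games in Two and Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Total-payoff games are played by two players on a finite graph whose transitions carry integer vectors. One player wants the running sum of these vectors to meet a given threshold in the limit, in every component. These games are known to be decidable in dimension one and undecidable in dimension five.

We close this gap. Our main result is that two-dimensional total-payoff games are decidable, and that the set of achievable thresholds is effectively semilinear. In dimension three they are undecidable.

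Decidability holds more generally for $\omega$-regular games with two integer counters, where one counter may be tested freely and larger values of the other always favor the same player. As a further consequence, fair simulation between one-counter automata and one-counter nets is decidable in both directions.
\end{abstract}

\section{Introduction}

Games on graphs model a system (Player~$1$) that must meet a specification whatever its environment (Player~$0$) does. In quantitative games every transition carries a vector of integers, which records gains and losses of several resources, and the specification constrains the running sum of these vectors.

Three kinds of constraints are classical. An \emph{energy} objective asks that the sum never becomes negative. A \emph{mean-payoff} objective constrains its long-run rate of growth. A \emph{total-payoff} objective asks that the limit inferior, or the limit superior, of the sum itself is at least a given threshold. Total payoff thus distinguishes between plays of mean payoff zero, and it allows debts of any size as long as they are repaid.

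The debts make these games hard to analyze. The winning initial credits of an energy game form an upward-closed subset of $\N^d$, which has finitely many minimal elements. For total payoff they form a subset of $\Z^d$, which need not. For example, let Player~$1$ repeat a loop of weight $(-1,2)$ as often as he likes and then move to a sink. Starting with the sum $(x,y)$, he meets the threshold zero iff $x\ge 0$ and $2x+y\ge 0$.

{\bf Previous work on total-payoff games.}
One-dimensional total-payoff games have positional optimal strategies \cite{GZ04} and can be solved in pseudo-polynomial time \cite{BGHM17}. Energy and mean-payoff games are decidable in every dimension \cite{VCDHRR15}, and so are energy parity games \cite{AMSS13}. In contrast, Chatterjee, Doyen, Randour and Raskin \cite{CDRR15} proved that total-payoff games are undecidable in dimension five. To our knowledge, dimensions two to four have remained open.

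{\bf Previous work on one-counter games.}
Parity games with one counter are decidable \cite{Serre06}. Simulation between one-counter nets is a decidable game with two counters \cite{AC98}. Its winning sets are described by the belt theorem of Jan\v{c}ar, Moller and Sawa \cite{JMS99}, for which effective versions are known \cite{HLMT16,JOS23}. Abdulla, Atig, Hofman, Mayr, Narayan Kumar and Totzke \cite{AAHMKT14} allowed zero tests on one of the two counters. They showed that one-dimensional energy games on one-counter automata are decidable and have semilinear winning sets, without constructing these sets. In all these two-counter games, every infinite play is won by the same player.

{\bf Our contribution.}
We show that total-payoff games are decidable in dimension two and undecidable in dimension three. For the positive result we treat the first dimension as the counter of a one-counter automaton, and solve all $\omega$-regular games that are monotone in the second dimension. This class also contains fair simulation between one-counter automata and one-counter nets.

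Our method comes from \cite{AAHMKT14}. There, winning strategies are replayed at shifted counter values, so that a comparison between two counter levels, found by Dickson's lemma, propagates to all higher levels. The zero tests then matter only through finitely many boundary values, and a guessed semilinear winning set can be checked in Presburger arithmetic. The last step depends on the objective being a safety condition: one player's win is certified by an invariant and the other's by a finite game tree. For limit objectives neither certificate suffices.

We therefore use shifted strategies to prove a uniform statement. The border of the winning set consists of a \emph{computably bounded number} of periodic linear pieces, whatever the boundary values are. We do not bound where the pieces lie. Their positions become integer variables, so that Presburger arithmetic can quantify over all candidate winning sets and select least and greatest fixed points. The shifting argument takes the form of the sliding of two-colored vectors in the proofs of the belt theorem \cite{JMS99,JOS23}. We obtain it for parity conditions by playing two winning strategies against each other, and we do not use the belt theorem itself.

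Undecidability is the easier half. It uses another device of \cite{AAHMKT14}, a third counter that tracks the sum of the other two. A similar three-dimensional encoding was used for average-energy games in \cite{BHMRZ17}.

\section{Preliminaries}

Intervals are intervals of integers. A subset of $\Z^d$ is \emph{semilinear} iff it is definable in Presburger arithmetic, the decidable first-order theory of $(\Z,+,\le,0,1)$ \cite{GS66}. It is \emph{effectively} semilinear if a defining formula can be computed. Strategies may depend on the whole history of a play.

\begin{definition}
A \emph{total-payoff game} of dimension $d$ has a finite set of states $Q=Q_0\cup Q_1$, partitioned between the players, and a finite set of transitions $\delta\subseteq Q\times\Z^d\times Q$. Every state has an outgoing transition, and the owner of the current state chooses the next one. Let $S_j\in\Z^d$ be the sum of the first $j$ weights of a play. For a threshold $v\in\Z^d$, the \emph{infimum objective} of Player~$1$ is $\liminf_j S_j\ge v$, and the \emph{supremum objective} is $\limsup_j S_j\ge v$. Limits and comparisons are taken componentwise.
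\end{definition}

Rational thresholds add nothing, since they can be rounded up.

\begin{definition}
An \emph{arena} has a finite set of states $Q$, partitioned into $Q_0$, $Q_1$ and a set $T$ of terminal states, and a finite set of transitions
\[
\delta\subseteq (Q_0\cup Q_1)\times\{-,0,+\}\times\Z^2\times Q .
\]
A configuration is a triple $(q,x,y)\in Q\times\Z^2$. We call $x$ the \emph{counter} and $y$ the \emph{payoff}. A transition $(q,\sigma,(c,w),q')$ is enabled in $(q,x,y)$ if $x$ has sign $\sigma$, and it leads to $(q',x+c,y+w)$. Every non-terminal configuration must have an enabled transition.
\end{definition}

The payoff never affects which transitions are enabled. We consider two kinds of games on arenas. In both, $\Win(q)$ denotes the set of pairs $(x,y)$ such that Player~$1$ has a winning strategy from $(q,x,y)$.

\begin{definition}
A \emph{monotone game} consists of an arena without terminal states and an $\omega$-regular language $\Obj\subseteq(\delta\times\{0,1\})^\omega$ that is closed under changing any set of bits from $0$ to $1$. A step from $(q,x,y)$ along a transition $\tau$ produces the letter $(\tau,b)$, where $b=1$ iff $y\ge 0$. Player~$1$ wins a play iff the word it produces is in $\Obj$.
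\end{definition}

From now on, a set $X\subseteq\Z^2$ is called \emph{upward closed} if $(x,y)\in X$ implies $(x,y+1)\in X$.

\begin{definition}
A \emph{weighted one-counter game} consists of an arena whose counter updates lie in $\{-1,0,1\}$, a priority in $\N$ for each non-terminal state, and an upward-closed \emph{target} $X_t\subseteq\Z^2$ for each $t\in T$. Player~$1$ wins a play that ends in $(t,x,y)$ iff $(x,y)\in X_t$. He wins an infinite play iff the largest priority seen infinitely often is even.
\end{definition}

Weighted one-counter games are parity games, so from every configuration one of the players has a winning strategy \cite{EJ91,Zie98}. Each set $\Win(q)$ is upward closed, because a winning strategy of Player~$1$ can be replayed with a larger payoff.

\begin{definition}
A \emph{one-counter automaton} (OCA) has finitely many states, each with a priority, and one counter over $\N$. Each transition carries an action and changes the counter by $-1$, $0$ or $1$. It cannot be taken if the result would be negative, and it may require that the counter is zero. A \emph{one-counter net} (OCN) is an OCA without such zero tests. An infinite run is \emph{fair} if its largest recurring priority is even.

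In the \emph{fair simulation game} \cite{HKR02} on two such systems, Spoiler repeatedly takes a step in the first, and Duplicator answers with an equally labeled step in the second. A player who cannot move loses. Duplicator wins an infinite play unless Spoiler's run is fair and his own is not.
\end{definition}

{\bf\noindent Problems about total-payoff games.}
The \emph{threshold problem} asks, for a given game, state and threshold, whether Player~$1$ can enforce the infimum (resp.\ supremum) objective. If he can, the threshold is \emph{achievable}. More generally, one can ask for a description of all achievable thresholds.

{\bf\noindent Outline of the results.}
Section~\ref{sec:red} reduces two-dimensional total-payoff games and fair simulation to monotone games, and these to weighted one-counter games. We then prove the following.
\begin{enumerate}
\item Monotone games have effectively semilinear winning sets.
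\item In dimension two, the achievable thresholds are effectively semilinear and the threshold problem is decidable.
\item Fair simulation between an OCA and an OCN is decidable in both directions.
\item The threshold problem is undecidable in every dimension $d\ge 3$.
\end{enumerate}

\section{Total-Payoff Games vs.\ One-Counter Games}\label{sec:red}

We first express both problems of interest as monotone games.

\begin{lemma}\label{lem:instances}
Two-dimensional total-payoff games, and fair simulation games between an OCA and an OCN in either order, can be translated effectively into monotone games. In the first case, $v$ is achievable from $q$ iff $-v\in\Win(q)$. In the second, $x$ and $y$ are the counters of the OCA and the OCN.
\end{lemma}
\begin{proof}
Given a total-payoff game, take three copies of each transition, one for each sign. If the play starts with $(x,y)=-v$, then $(x,y)=S_j-v$ after $j$ steps. These values are integers. Hence the infimum objective holds iff all but finitely many letters have a sign in $\{0,+\}$ and the bit~$1$. The supremum objective holds iff infinitely many letters have a sign in $\{0,+\}$ and infinitely many have the bit~$1$. Both conditions are $\omega$-regular and closed under raising bits.

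Given a fair simulation game, let Player~$1$ be the player who moves in the net. The states of the arena record both control states, whose turn it is, and the pending action. The sign of $x$ determines the available transitions of the OCA. Transitions of the net are offered regardless of $y$. A player who is offered no transition moves to a sink of his own, where $x$ and $y$ no longer change.

The objective requires that all bits are $1$. It also requires that the play either enters the sink of Player~$0$, or avoids both sinks and satisfies the fairness condition of Player~$1$. This language is $\omega$-regular and trivially closed under raising bits. An illegal decrement in the net makes the next bit $0$, so it loses for Player~$1$ just as being stuck does. Thus the two games have the same winner.
\end{proof}

Next we replace the repeated observations of the payoff by a single test that ends the play.

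\begin{lemma}\label{lem:claims}
From a monotone game one can construct a weighted one-counter game with the single target $\Z\times\N$, and for each state $q$ a state $\hat q$, such that $\Win(q)=\Win(\hat q)$.
\end{lemma}
\begin{proof}
Take a deterministic parity automaton for $\Obj$ with initial state $s_0$. The main states of the new game are pairs $(q,s)$ of an old state and a state of the automaton. They have the priority of $s$, and all auxiliary states have priority $0$. Let $\hat q=(q,s_0)$.

In $(q,s)$, Player~$1$ announces a bit $b$. If $b=1$, then Player~$0$ may challenge him by moving to the terminal state. If there is no challenge, the owner of $q$ chooses an enabled transition $\tau$. Its effect is applied by a forced sequence of steps that each change the counter by at most one, and the automaton reads $(\tau,b)$.

If Player~$1$ wins the monotone game, then he wins the new game with the same strategy and truthful announcements. Conversely, a winning strategy in the new game never announces $1$ when $y<0$, as a challenge would defeat it. Player~$1$ can follow this strategy in the monotone game, assuming that he is never challenged. The announced word is in $\Obj$, and the true word arises from it by raising bits. So the true word is in $\Obj$ as well.
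\end{proof}

\section{The main decidability result}\label{sec:main}

We describe an upward-closed set $X$ by its \emph{border}, the function $g:\Z\to\Z\cup\{\pm\infty\}$ with $g(x)=\inf\{y\mid (x,y)\in X\}$.

\begin{definition}[Simple sets]
A \emph{$p$-track} of an interval $I$ is the intersection of $I$ with a residue class modulo $p$. A function $g$ is \emph{linear} on a $p$-track if on this track it is constantly $+\infty$, constantly $-\infty$, or finite with a constant \emph{increment} $g(x+p)-g(x)$. In the first two cases, and on tracks with at most one point, the increment is $0$.

We call $g$ \emph{$B$-straight} on $I$ if, for some $p\le B$, it is linear on every $p$-track of $I$ with an increment in $[-B,B]$. It is \emph{$B$-simple} on $I$ if $I$ can be cut into at most $B$ intervals on which $g$ is $B$-straight. An upward-closed set is $B$-simple if its border is $B$-simple on $\Z$.
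\end{definition}

Neither the cutting points nor the values of $g$ are restricted by $B$. Everything else in this section follows from the next theorem.

\begin{theorem}\label{thm:simple}
From the arena of a weighted one-counter game and a number $B\ge1$ one can compute a number $B'$ such that, whenever all targets are $B$-simple, all sets $\Win(q)$ are $B'$-simple.
\end{theorem}

We first show how this bound yields an algorithm.

\begin{theorem}\label{thm:effective}
The winning sets of monotone games are effectively semilinear.
\end{theorem}
\begin{proof}
A \emph{$B$-family} is a Presburger formula $\theta(x,y;\bar z)$ that defines a $B$-simple set for every value of the parameters $\bar z$. For every $B$ one can construct a $B$-family $\varphi_B$ that defines \emph{all} $B$-simple sets. Its parameters list the cutting points, a period $p$ for each interval, and for each residue $r<p$ either one of $\pm\infty$ or an increment $s$ and an offset $o$. In the last case membership reads
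\[
\exists i\ (x=pi+r\ \wedge\ y\ge o+si).
\]
Since $p$ and $s$ range over finite sets, a case distinction turns this into a Presburger formula. Ill-formed parameters define the empty set.

We prove the following claim, which implies the theorem by Lemma~\ref{lem:claims}. \emph{Given $B$ and a weighted one-counter game $G$ whose targets are given by $B$-families with parameters $\bar z$, one can compute formulas with parameters $\bar z$ that define its winning sets.}

The proof is by induction on the number of non-terminal states. If there are none, the winning sets are the targets. Otherwise let $q$ be a non-terminal state of maximal priority, and fix $\bar z$ for the moment. For an upward-closed set $X$, let $G[X]$ be the game in which $q$ is made terminal with target $X$. Let $F(X)$ be the set of all $(x,y)$ such that, in one step of $G$ from $(q,x,y)$, Player~$1$ can ensure reaching a configuration from which he wins $G[X]$. Let $X^*$ be the set $\Win(q)$ of $G$.

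We recall the usual fixed-point argument for parity games \cite{EJ91}. The parity condition ignores finite prefixes, so $G$ and $G[X^*]$ have the same winning sets, and $F(X^*)=X^*$. Suppose that the priority of $q$ is even and $F(X)=X$. From $(q,x,y)$ with $(x,y)\in X$, Player~$1$ ensures a step into his winning set of $G[X]$ and then follows a winning strategy of $G[X]$. If the play returns to $q$, it does so within $X$, and he starts again. He wins the plays with finitely many returns by the last strategy used, and the others by the priority of $q$. Hence $X\subseteq X^*$, and $X^*$ is the greatest fixed point of $F$. If the priority is odd, then determinacy and the same argument for Player~$0$ show that $X^*$ is the least fixed point.

Compute $B'\ge B$ by Theorem~\ref{thm:simple}. It does not depend on $\bar z$. Let $X_{\bar u}$ be the set defined by $\varphi_{B'}(x,y;\bar u)$. By induction we obtain formulas $\psi_r(x,y;\bar z,\bar u)$ for the winning sets of $G[X_{\bar u}]$, one for each state $r$. From these we obtain a formula $\mathit{Fix}(\bar z,\bar u)$ that expresses $F(X_{\bar u})=X_{\bar u}$. If the priority of $q$ is even, let $\mathit{Ext}(\bar z,\bar u)$ be
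\[
\mathit{Fix}(\bar z,\bar u)\wedge
\forall\bar u'\,\bigl(\mathit{Fix}(\bar z,\bar u')\rightarrow X_{\bar u'}\subseteq X_{\bar u}\bigr).
\]
If it is odd, reverse the inclusion. Since $X^*$ is one of the sets $X_{\bar u}$, this formula holds iff $X_{\bar u}=X^*$. Therefore $\exists\bar u\,(\mathit{Ext}\wedge\psi_r)$ defines $\Win(r)$ in $G$.
\end{proof}

Together with Lemma~\ref{lem:instances}, this gives our main results.

\begin{theorem}\label{thm:total}
In two-dimensional total-payoff games, with either objective, the set of thresholds achievable from a state is effectively semilinear. In particular, the threshold problem is decidable.
\end{theorem}

\begin{theorem}\label{thm:fair}
Fair simulation of an OCA by an OCN, and of an OCN by an OCA, is effectively semilinear and hence decidable.
\end{theorem}

It remains to establish Theorem~\ref{thm:simple}. We first normalize the game. Let $P=B!$, store $x\bmod P$ in the state, and keep only $\lfloor x/P\rfloor$ in the counter. The sign of $x$ is determined by the stored residue and the sign of the new counter, so the result is again a weighted one-counter game. A simplicity bound for its winning sets yields one for the original game, by taking a common refinement of the partitions and a common multiple of the periods.

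From now on we work with the normalized game. Let $n$ be its number of states, and let $W$ be the maximum of $PB$ and the absolute values of the payoff updates. We write $f(q,x)$ for the border of $\Win(q)$ at $x$, and refer to a counter value $x$ as a \emph{column}.

An interval is \emph{homogeneous} if all its columns have the same sign, and the border of every target is linear on it (as a $1$-track) with an increment in $[-W,W]$. By the normalization, $\Z$ can be cut into a computably bounded number of homogeneous intervals. So it suffices to compute a number $B''$ such that each $f(q,\cdot)$ is $B''$-simple on every homogeneous interval.

It is enough to treat finite intervals. Indeed, a half-line is $B''$-straight if all its finite initial segments are, because there are only finitely many possible periods. Hence we can cut a half-line greedily, always removing the longest $B''$-straight initial segment. Straightness passes to subintervals, so this method is optimal on every finite initial segment and produces at most $B''$ pieces.

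Below, $I$ is always a finite homogeneous interval. A quantity is \emph{bounded} if it has an upper bound computable from $n$ and $W$, and from $p$ and $C$ where these are given. Such bounds never depend on $I$ or on the values of $f$.

\begin{definition}[Witnesses]
Let $k,h\in\Z$. A configuration $(q,x,y)$ is a \emph{$(k,h)$-witness} in $I$ if $x,x+k\in I$ and
\[
f(q,x)\le y,\qquad f(q,x+k)>y+h .
\]
It is \emph{extreme} if $x$ or $x+k$ is an endpoint of $I$.
\end{definition}

Thus Player~$1$ wins from a witness, but loses after a shift by $(k,h)$. The next lemma is the only place where the proof of Theorem~\ref{thm:simple} refers to strategies.

\begin{lemma}[Sliding]\label{lem:slide}
Every $(k,h)$-witness in $I$ starts a finite sequence of $(k,h)$-witnesses in $I$ that ends in an extreme one. Consecutive members differ by at most $1$ in the counter and by at most $W$ in the payoff.
\end{lemma}
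\begin{proof}
Fix a winning strategy for Player~$1$ from the witness $(q,x,y)$, and one for Player~$0$ from $(q,x+k,y+h)$. We build two plays from these configurations that use the same transitions. In states of Player~$1$ the transition is chosen by his strategy in the first play. In states of Player~$0$ it is chosen by her strategy in the second play. As long as both counters are in $I$, the same transitions are enabled in both plays. Each play follows a winning strategy, so every configuration of the first play is a witness. We stop as soon as it is extreme or terminal.

This must happen. Otherwise we would get two infinite plays with the same sequence of states, one won by each player.

Suppose that we stop in a terminal witness $(t,x',y')$ that is not extreme. The function $f(t,\cdot)$ is linear on $I$. It is finite, since it has a witness. If $s$ is its increment, then $(t,x'-1,y'-s)$ is again a witness. We repeat this step until the witness is extreme.
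\end{proof}

Neighboring values of $f(q,\cdot)$ may be arbitrarily far apart. We first show that such jumps are periodic. Two values are \emph{$C$-close} if they are equal, or if they are finite and differ by at most $C$.

\begin{lemma}\label{lem:close}
Let $\ell=(2n+2)^n$ and $C=2n(\ell+1)W$. One can cut $I$ into boundedly many intervals $I'$, each with a period $p\le\ell$ such that $f(q,x)$ and $f(q,x+p)$ are $C$-close for all $q$ and all $x,x+p\in I'$.
\end{lemma}
\begin{proof}
For $1\le p\le\ell$, let $J_p$ be the set of all $x\in[\min I,\max I-p]$ such that $f(q,x)$ and $f(q,x+p)$ are $C$-close for all $q$. A column $x$ of this range lies outside $J_p$ iff there is a $(p,C)$-witness in column $x$ or a $(-p,C)$-witness in column $x+p$. In that case, by Lemma~\ref{lem:slide}, all columns of the range on one side of $x$ lie outside $J_p$ too. So $J_p$ is an interval.

Now consider a subinterval $J\subseteq I$ of $\ell+1$ columns. Its $(0,-1)$-witnesses are exactly the triples $(q,x,f(q,x))$ with $f(q,x)$ finite. There are at most $n(\ell+1)$ of them. By Lemma~\ref{lem:slide}, applied to $J$ and with repetitions removed, every finite value of $f$ on $J$ is within $n(\ell+1)W$ of one of the at most $2n$ finite values in the two end columns of $J$. Label $(q,x)$ with such a value, or with $f(q,x)$ if that is infinite. A column has at most $\ell$ possible labelings, so two columns $x$ and $x+p$ of $J$ are labeled alike. Then $x\in J_p$.

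Cut $I$ at the ends of all the intervals $J_p$. This gives at most $2\ell+1$ pieces. Each of them lies within some $J_p$ or has at most $\ell$ columns. Cut those of the second kind into single columns.
\end{proof}

Our plan is to show that the steepest parts of the border are exactly linear, to remove them, and to repeat. The following combinatorial lemma will provide their period.

\begin{lemma}\label{lem:local}
From $n,C,L\ge1$ one can compute a number $H$ with the following property. Let $g_1,\dots,g_n:[0,2H]\to\Z$ satisfy $|g_q(x+1)-g_q(x)|\le C$. Suppose that for every $0\le i\le H$ the number
\[
m_i=\max_q\,\bigl(g_q(x+i)-g_q(x)\bigr)
\]
does not depend on $x\in[0,H]$. Then $m_{Li}=Lm_i$ for some $i\ge 1$ with $Li\le H$.
\end{lemma}
\begin{proof}
We may assume $g_q(0)=0$. For a given $H$ the property is then a finite check, so it suffices to show that some $H$ has it. If none has, then by K\"onig's lemma there are functions $g_q:\N\to\Z$ with steps of size at most $C$, such that every $m_i$ is independent of $x\in\N$ and $m_{Li}\ne Lm_i$ for all $i\ge1$.

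The sequence $(m_i)$ is subadditive and $m_i\ge -Ci$. By Fekete's lemma, $m_i/i$ converges to a real number $\alpha$, and $e_i=m_i-\alpha i$ is non-negative. We will find an $i\ge 1$ with $e_i=0$. This gives $\alpha Li\le m_{Li}\le Lm_i=\alpha Li$, a contradiction.

Let $i\ge n$. Among the $n+1$ positions $0,\dots,n$ there are two, say $x$ and $x+j$, at which the same function $g$ attains $m_i$. Adding the two equations and regrouping gives
\begin{align*}
2m_i={}&\bigl(g(x+j+i)-g(x)\bigr)\\
&+\bigl(g(x+i)-g(x+j)\bigr).
\end{align*}
So for every $i\ge n$ there is a $j$ with $1\le j\le n$ and
\begin{equation}\label{eq:convex}
2e_i\le e_{i+j}+e_{i-j}.
\end{equation}

\emph{The sequence $(e_i)$ is bounded.} For $\varepsilon>0$, the sequence $e_i-\varepsilon i$ tends to $-\infty$, so there is a last index at which it is maximal. If this index $i$ were at least $n$, then by \eqref{eq:convex} the maximum would be attained at $i+j$ too. Hence $e_i-\varepsilon i\le\max(e_0,\dots,e_{n-1})$ for all $i$. Now let $\varepsilon$ tend to $0$.

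\emph{The slope $\alpha$ is rational.} Let $e^*=\limsup_i e_i$. Choose an increasing sequence of indices $i$ along which $e_i\to e^*$ and \eqref{eq:convex} holds with one fixed $j$. Along it, \eqref{eq:convex} forces $e_{i+j}\to e^*$. Thus the integers $m_{i+j}-m_i$ converge to $\alpha j$, and $\alpha j\in\Z$.

The numbers $g_q(x)-\alpha x$ are at most $e_x$, so they are bounded from above, and they lie in $\frac1j\Z$. By Dickson's lemma there are $x$ and $i\ge 1$ with
\[
g_q(x+i)-\alpha(x+i)\le g_q(x)-\alpha x\quad\text{for all }q.
\]
This says $m_i\le\alpha i$, so $e_i=0$.
\end{proof}

From here on, a $p$-track is a set $\{q\}\times J$, where $J$ is a $p$-track of $I$. The next definition describes the part of the border that has not yet been shown to be linear.

\begin{definition}[Isolated sets]\label{def:isolated}
A union $V\subseteq Q\times I$ of $p$-tracks is \emph{$(p,C)$-isolated} in $I$ if the following hold.
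\begin{enumerate}
\item On each $p$-track in $V$, the function $f$ is finite and consecutive values differ by at most $C$.
\item On each other $p$-track, $f$ is linear with an increment in $[-C,C]$.
\item Let $(q,x)\in V$ and $(q',x')\in(Q\times I)\setminus V$ with $|x-x'|\le1$. Then the differences
\[
f(q,x+jp)-f(q',x'+jp),
\]
for $j\in\Z$ with both columns in $I$, are either all greater than $W$ or all less than $-W$.
\end{enumerate}
\end{definition}

Isolation is preserved when we restrict to a subinterval, and when we replace $(p,C)$ by $(jp,jC)$. Let $\Delta_k(q,x)=f(q,x+k)-f(q,x)$. A point of $V$ is \emph{$k$-steepest} in $I$ if it maximizes $\Delta_k$ among all $(q,x)\in V$ with $x+k\in I$.

\begin{lemma}\label{lem:max}
Let $V$ be $(p,C)$-isolated in $I$, let $k$ be a positive multiple of $p$, and let $(q,x)$ be $k$-steepest. Then every column of $[\min I,x]$, or every column of $[x,\max I-k]$, contains a $k$-steepest point.
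\end{lemma}
\begin{proof}
Let $h=\Delta_k(q,x)-1$. Then $(q,x,f(q,x))$ is a $(k,h)$-witness. Consider any $(k,h)$-witness $(r,u,y)$ with $(r,u)\in V$. As $\Delta_k(r,u)\le h+1$, we have $f(r,u)=y$ and $f(r,u+k)=y+h+1$, so $(r,u)$ is $k$-steepest. It therefore suffices to show that the sequence from Lemma~\ref{lem:slide} stays in $V$.

Let $(r',u',y')$ be the successor of such a witness. Since $|y-y'|\le W$,
\begin{align*}
f(r,u)-f(r',u')&\ge -W,\\
f(r,u+k)-f(r',u'+k)&\le W .
\end{align*}
By the third condition of Definition~\ref{def:isolated}, this implies $(r',u')\in V$.
\end{proof}

\begin{lemma}\label{lem:peel}
Let $V$ be $(p,C)$-isolated in $I$, with at most $N\ge1$ points in each column. One can cut $I$ into boundedly many intervals, each of which has a $(k,Ck/p)$-isolated set with at most $N-1$ points in each column, for some bounded multiple $k$ of $p$.
\end{lemma}
\begin{proof}
We cut $I$ several times, each time into boundedly many pieces, and then write $I$ for any one piece and $V$ for the restriction to it. A piece of bounded length can be cut into single columns, in which the empty set is isolated. So we may always assume that $I$ is longer than any given bounded number, and that $V\neq\emptyset$. Let $L=2n(n+1)$, and take $H$ from Lemma~\ref{lem:local}.

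\smallskip\noindent\emph{Step 1: the steepest slope.}
For $k\in\{p,2p,\dots,Hp\}$ and $x,x+k\in I$, let
\[
M_k(x)=\max\{\Delta_k(q,x)\mid (q,x)\in V\},
\]
where $\max\emptyset=-\infty$. For $x<x'<x''$, Lemma~\ref{lem:max} applied to $[x,x''+k]$ gives $M_k(x')\le\max(M_k(x),M_k(x''))$. So each set $\{x\mid M_k(x)\le c\}$ is an interval. Since $M_k$ takes boundedly many values, it changes its value boundedly often. After cutting at these places, each $M_k$ is constant on $I$. It is finite because $V$ is a nonempty union of $p$-tracks and $I$ is long.

Apply Lemma~\ref{lem:local} to the functions $i\mapsto f(q,\min I+ip)$ with $(q,\min I)\in V$, repeating some of them if there are fewer than $n$. We obtain a positive multiple $k$ of $p$ with $Lk\le Hp$ and $M_{Lk}=LM_k$. Fix this $k$, and define on $V$
\[
D(q,x)=f(q,x)-\alpha x,\qquad\text{where }\alpha=M_k/k .
\]
Then $|\alpha|\le C$. Along each $k$-track in $V$, the function $D$ is non-increasing and changes by integer amounts.

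A \emph{flat} consists of a state $q$ and an interval $[a,b]\subseteq I$ such that $(q,a)\in V$, the length $b-a$ is a positive multiple of $k$, and $D(q,a)=D(q,b)$. So $D$ is constant on the $k$-track of $(q,a)$ between $a$ and $b$. If there is a flat of length $b-a$, then the flats of this length start exactly at the $(b-a)$-steepest points. Since $M_{Lk}=LM_k$, a flat of length $Lk$ starts in every column $x$ with $x+Lk\in I$.

\smallskip\noindent\emph{Step 2: flats extend to an end of the interval.}
Consider a flat $[a,b]$ with $b-a\ge nk$ and $[a-nk,b+nk]\subseteq I$. By Lemma~\ref{lem:max} there is a sign $\sigma\in\{-1,1\}$ such that each of the intervals $[a+\sigma jk,b+\sigma jk]$, for $j=0,\dots,n$, carries a flat. Two of these flats have the same state. They overlap on one $k$-track, so their union is a flat. It is strictly longer than $[a,b]$, it contains $[a+nk,b-nk]$, and its endpoints are congruent to $a$ modulo $k$.

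Let $I'$ be $I$ without its first and last $n(n+1)k$ columns, and let $m\in I'$. Start with a flat of length $Lk$ centered at $m$, and extend it along its track to a maximal flat $F_0$. As long as $F_t$ has distance at least $nk$ from both ends of $I$, apply the construction above and extend the result to a maximal flat $F_{t+1}$. For $t\le n$, the flat $F_t$ contains all columns within $n(n+1-t)k$ of $m$, so it is long enough for this construction.

The flats $F_0,\dots,F_n$ would have distinct lengths, and each would pass through a point $(q,m)$. But each of these $n$ points lies on at most one maximal flat. So some $F_t$ with $t<n$ comes within $nk$ of an end of $I$. Thus, for every $m\in I'$, there is a $k$-track in $V$ through column $m$ on which $D$ is constant from $m$ to the left end of $I'$, or from $m$ to the right end of $I'$.

Cut off the boundedly many columns outside $I'$. For each residue modulo $k$, cut $I'$ just after the last column with this residue for which the left alternative holds, if there is one. The later columns with this residue satisfy the right alternative. After these cuts, every column of $I$ meets a $k$-track in $V$ on which $D$ is constant. We call such tracks \emph{level}. Choose at most $k$ level tracks that together meet every column, and let $\Lambda$ be the set of their $D$-values.

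\smallskip\noindent\emph{Step 3: removing level tracks.}
Let $\Gamma=W+C$ and $R=nk\Gamma$. For each $\lambda\in\Lambda$ consider the band $[\lambda-R,\lambda+R]$ of real numbers. The \emph{position} of a point of $V$ with respect to a band is its $D$-value if that lies in the band, and otherwise just ``above'' or ``below''. Along a $k$-track, $D$ can only decrease, by integer amounts, so the position changes at most $2R+2$ times. There are at most $nk$ tracks and $k$ bands. After boundedly many cuts, every $k$-track in $V$ therefore has a fixed position with respect to every band. In particular, a track that is not level avoids all bands and stays on one side of each.

Let $U$ be the least set of tracks that contains the chosen ones, and every level track whose value is within $\Gamma$ of the value of a member of $U$. Each member of $U$ has a value within $(nk-1)\Gamma=R-\Gamma$ of some $\lambda\in\Lambda$. Hence on every other track in $V$, level or not, $D$ stays on one side of each value of $U$, at a distance greater than $\Gamma$.

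Remove the tracks of $U$ from $V$. Every column loses a point. On the removed tracks, $f$ is linear with increment $M_k$, and $|M_k|\le Ck/p$. For points in equal or adjacent columns, the difference of the $f$-values and that of the $D$-values differ by at most $|\alpha|\le C$. So the third condition of Definition~\ref{def:isolated} holds between the remaining tracks and those of $U$. All other requirements are inherited from $V$, and the remaining set is $(k,Ck/p)$-isolated.
\end{proof}

We can now conclude. Cut $I$ according to Lemma~\ref{lem:close}. On each piece, every $p$-track is either finite with steps of size at most $C$, or constantly $+\infty$, or constantly $-\infty$. The finite tracks form a $(p,C)$-isolated set with at most $n$ points in each column. After $n$ rounds of Lemma~\ref{lem:peel} we have boundedly many intervals, in each of which the empty set is isolated with bounded parameters. By the second condition of Definition~\ref{def:isolated}, every $f(q,\cdot)$ is $B''$-simple on $I$ for a number $B''$ computable from $n$ and $W$. Theorem~\ref{thm:simple} follows.

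\section{Undecidability Results}

A deterministic Minsky machine has two counters $c_1,c_2$ over $\N$, both initially zero. An instruction either increments a counter, or branches on whether a counter is zero and decrements it if it is not. It is undecidable whether such a machine reaches its halting state \cite{Min67}. As in \cite{AAHMKT14}, we let one player claim the outcomes of the tests, and use the sum of the counters to check his claims.

\begin{theorem}\label{thm:undec}
The threshold problem for total-payoff games is undecidable in every dimension $d\ge3$. This holds for both objectives, even with weights in $\{-1,0,1\}^d$ and threshold zero.
\end{theorem}
\begin{proof}
Further dimensions can be filled with zeros, so let $d=3$. Let $u_1=(1,0,-1)$ and $u_2=(0,1,-1)$. Given a machine $M$, we build a game that enters the initial state of $M$ by a transition of weight $(0,0,-1)$. Transitions for which no weight is specified have weight zero.

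An increment of $c_i$ becomes a transition of weight $u_i$. At a test of $c_i$, Player~$1$ either claims ``zero'', or claims ``nonzero'' by a transition of weight $-u_i$. Player~$0$ then either accepts the claim, and the simulation continues in the corresponding state of $M$, or she challenges it. Throughout the simulation the running sum is
\[
(c_1,\ c_2,\ -c_1-c_2-1),
\]
where a false claim may make $c_1$ or $c_2$ negative.

There are three checking states $z_1,z_2,z$, all owned by Player~$1$. A challenge of the claim that $c_i$ is zero leads to $z_i$, which has a loop of weight $-u_{3-i}$. A challenge of a nonzero claim leads to $z$, which has loops of weights $-u_1$ and $-u_2$. The halting state also leads to $z$. From each checking state, a transition of weight $(0,0,1)$ leads to a sink with a loop of weight zero.

If the play stays in a checking state forever, then one of the first two components tends to $-\infty$ and Player~$1$ loses. In the sink the three components are constant and add up to zero, so he wins iff the first two are both zero. Hence, for either objective, Player~$1$ wins from $z_i$ iff $c_i=0$ and $c_{3-i}\ge0$. He wins from $z$ iff $c_1\ge0$ and $c_2\ge0$.

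If $M$ halts, then Player~$1$ makes only true claims. He wins after any challenge, and also when the halting state is reached. If $M$ does not halt, then Player~$0$ challenges the first false claim and wins. If there is no false claim, the simulation runs forever and the third component stays negative, so she wins as well.
\end{proof}

\section{Conclusion and future work}

The decidability border for total-payoff games runs between dimensions two and three. On the decidable side, Theorem~\ref{thm:effective} also covers every positive Boolean combination of total-payoff and energy conditions on two dimensions with parity conditions. For the objective that the payoff never becomes negative, it gives an effective version of the semilinearity theorem of \cite{AAHMKT14}.

The natural extensions of monotone games are all undecidable. Testing both counters freely gives Minsky machines. Adding a second payoff, or replacing the counter by a stack, is undecidable already for energy objectives \cite{AAHMKT14}.

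We have not determined the complexity of the two-dimensional problem. Our bounds are iterated once per state, both in Theorem~\ref{thm:simple} and in Theorem~\ref{thm:effective}, and we obtain no elementary upper bound. Ordinary simulation between one-counter nets is PSPACE-complete \cite{HLMT16}. It remains open whether this bound extends to fair simulation, and to two-dimensional total-payoff games with weights in unary.

\begin{thebibliography}{99}

\bibitem{AAHMKT14}
P.~A. Abdulla, M.~F. Atig, P.~Hofman, R.~Mayr, K.~Narayan Kumar, and P.~Totzke, ``Infinite-state energy games,'' in \emph{CSL-LICS}, 2014. arXiv:1405.0628.

\bibitem{AC98}
P.~A. Abdulla and K.~\v{C}er\={a}ns, ``Simulation is decidable for one-counter nets,'' in \emph{CONCUR}, 1998.

\bibitem{AMSS13}
P.~A. Abdulla, R.~Mayr, A.~Sangnier, and J.~Sproston, ``Solving parity games on integer vectors,'' in \emph{CONCUR}, 2013.

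\bibitem{BHMRZ17}
P.~Bouyer, P.~Hofman, N.~Markey, M.~Randour, and M.~Zimmermann, ``Bounding average-energy games,'' in \emph{FoSSaCS}, 2017.

\bibitem{BGHM17}
T.~Brihaye, G.~Geeraerts, A.~Haddad, and B.~Monmege, ``Pseudopolynomial iterative algorithm to solve total-payoff games and min-cost reachability games,'' \emph{Acta Informatica}, vol.~54, 2017.

\bibitem{CDRR15}
K.~Chatterjee, L.~Doyen, M.~Randour, and J.-F. Raskin, ``Looking at mean-payoff and total-payoff through windows,'' \emph{Information and Computation}, vol.~242, 2015.

\bibitem{EJ91}
E.~A. Emerson and C.~S. Jutla, ``Tree automata, mu-calculus and determinacy,'' in \emph{FOCS}, 1991.

\bibitem{GZ04}
H.~Gimbert and W.~Zielonka, ``When can you play positionally?'' in \emph{MFCS}, 2004.

\bibitem{GS66}
S.~Ginsburg and E.~H. Spanier, ``Semigroups, Presburger formulas, and languages,'' \emph{Pacific Journal of Mathematics}, vol.~16, 1966.

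\bibitem{HKR02}
T.~A. Henzinger, O.~Kupferman, and S.~K. Rajamani, ``Fair simulation,'' \emph{Information and Computation}, vol.~173, 2002.

\bibitem{HLMT16}
P.~Hofman, S.~Lasota, R.~Mayr, and P.~Totzke, ``Simulation problems over one-counter nets,'' \emph{Logical Methods in Computer Science}, vol.~12, 2016. arXiv:1602.00476.

\bibitem{JMS99}
P.~Jan\v{c}ar, F.~Moller, and Z.~Sawa, ``Simulation problems for one-counter machines,'' in \emph{SOFSEM}, 1999.

\bibitem{JOS23}
P.~Jan\v{c}ar, P.~Osi\v{c}ka, and Z.~Sawa, ``Countdown games, and simulation on (succinct) one-counter nets,'' \emph{Logical Methods in Computer Science}, vol.~19, 2023.

\bibitem{Min67}
M.~L. Minsky, \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Serre06}
O.~Serre, ``Parity games played on transition graphs of one-counter processes,'' in \emph{FoSSaCS}, 2006.

\bibitem{VCDHRR15}
Y.~Velner, K.~Chatterjee, L.~Doyen, T.~A. Henzinger, A.~Rabinovich, and J.-F. Raskin, ``The complexity of multi-mean-payoff and multi-energy games,'' \emph{Information and Computation}, vol.~241, 2015.

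\bibitem{Zie98}
W.~Zielonka, ``Infinite games on finitely coloured graphs with applications to automata on infinite trees,'' \emph{Theoretical Computer Science}, vol.~200, 1998.

\end{thebibliography}

\end{document}
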